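# Mednykh's formula by averaging one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mednykh's formula counts the conjugacy classes of subgroups of index $n$ in a finitely generated group in terms of epimorphisms onto cyclic groups. We deduce it from one observation: the subgroups normalized by an element $g$ correspond one-to-one to the epimorphisms sending $g$ to $1$. When we average over $g$, each conjugacy class contributes $1$ and each epimorphism contributes $1/n$. The same observation gives a bijective form of the formula, valid in every group.

## 1. Introduction

Let $N_\Gamma(n)$ be the number of conjugacy classes of subgroups of index $n$ in a group $\Gamma$. Let $\operatorname{Epi}(K,\mathbb Z_\ell)$ be the set of epimorphisms from $K$ onto $\mathbb Z_\ell=\mathbb Z/\ell\mathbb Z$.

**Theorem** (Mednykh [5, Theorem 1]). *If $\Gamma$ is finitely generated, then for every $n\ge 1$,*

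$$
N_\Gamma(n)=\frac1n\sum_{\ell m=n}\ \sum_{\substack{K\le\Gamma\\ [\Gamma:K]=m}}|\operatorname{Epi}(K,\mathbb Z_\ell)|. \tag{1}
$$

### Previous proofs

The simplest earlier proof I know is Mednykh's own. Write $W(P)$ for the normalizer of $P$ modulo $P$, and $\varphi$ for Euler's function. That proof has four steps.

1. Show that $nN_\Gamma(n)=\sum_P|W(P)|$, where $P$ runs over the subgroups of index $n$.
2. Sort the elements of $W(P)$ by the cyclic subgroup $K/P$ they generate. Each such subgroup of order $\ell$ receives weight $\varphi(\ell)$.
3. Reorder the resulting triple sum over $P$, $\ell$ and $K$.
4. Absorb the weights, using the fact that exactly $\varphi(\ell)$ epimorphisms $K\to\mathbb Z_\ell$ have kernel $P$.

There is also a longer route. Stanley [6, Exercise 5.13(c) and (5.125)] showed that $\sum_{d\mid n}dN_\Gamma(d)$ is the number of subgroups of index $n$ in $\Gamma\times\mathbb Z$. Gordon and Rodriguez-Villegas [2, §5] give another proof of this. Tamanoi [7, Theorem 8-1] obtained a recursion for $N_\Gamma(n)$ from generating functions for homomorphisms into wreath products. This route leads to

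$$
\sum_{d\mid n}dN_\Gamma(d)=\sum_{\ell m=n}\ \sum_{[\Gamma:K]=m}|\operatorname{Hom}(K,\mathbb Z_\ell)|,
$$

and then to (1) by Möbius inversion.

Earlier, Liskovets [3, 4] treated free groups by applying the Cauchy–Frobenius (Burnside) lemma to the symmetric group acting on transitive tuples of permutations. This requires enumerating the transitive tuples that commute with a given permutation.

### What is new

We let $\Gamma$ itself act on its subgroups of index $n$, and identify the fixed points of each element with a set of epimorphisms. The identification is simply "take the kernel". Formula (1) is the average of this identity, with nothing left to compute. The proof needs no groups $W(P)$, no enumeration of their cyclic subgroups, no Euler or Möbius function, and no generating function.

Counting orbits by averaging fixed points is the classical Cauchy–Frobenius argument, and we include it in full. Chelnokov and Mednykh [1, §3.3] used it for conjugation by a finite quotient in particular crystallographic groups. To my knowledge, the derivation of the general formula from identity (2) below, and the bijection in Section 3, have not appeared before.

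## 2. The proof

Let $S$ be the set of subgroups of index $n$ in $\Gamma$. Let $E$ be the set of all epimorphisms $\psi\colon K\to\mathbb Z_\ell$, with $K\le\Gamma$ and $\ell\ge1$, whose kernel belongs to $S$. Since $[\Gamma:\ker\psi]=\ell\,[\Gamma:K]$, formula (1) says that

$$
N_\Gamma(n)=|E|/n .
$$

We write $\psi(g)=1$ to mean that $g$ lies in the domain of $\psi$ and is sent to the residue class of $1$. This includes the case $\ell=1$.

**Lemma.** *For each $g\in\Gamma$, taking kernels is a bijection*

$$
\{\psi\in E:\ \psi(g)=1\}\ \longrightarrow\ \{P\in S:\ gPg^{-1}=P\}. \tag{2}
$$

*Proof.* If $\psi(g)=1$, then $g$ normalizes $P=\ker\psi$. The fibre of $\psi$ over the residue $k$ is $g^kP$, so $P$ determines $\psi$, including its domain and target.

Conversely, if $g$ normalizes $P\in S$, then $\langle P,g\rangle/P$ is a finite cyclic group generated by $gP$. Identify it with $\mathbb Z_\ell$ by sending $gP$ to $1$. The quotient map is then the required $\psi$. ∎

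*Proof of the Theorem.* Every member of $S$ is a point stabilizer for one of the finitely many homomorphisms $\Gamma\to\operatorname{Sym}(n)$. So $S$ is finite, and its members intersect in a normal subgroup $R$ of finite index. (Take $R=\Gamma$ if $S$ is empty.) Both sets in (2) depend only on the coset $gR$. Choose this coset uniformly at random, and compare the expected sizes of the two sets.

*Left side.* For $\psi\in E$, the set $\psi^{-1}(1)$ is one of the $n$ cosets of $\ker\psi$ in $\Gamma$. Thus $\psi(g)=1$ with probability $1/n$, and the expected size is $|E|/n$.

*Right side.* Let $P$ lie in the conjugacy class $C\subseteq S$. For every $h\in\Gamma$, the cosets $hgR$ and $gR$ have the same distribution, so $gPg^{-1}$ is uniformly distributed over $C$. It therefore equals $P$ with probability $1/|C|$. Each class contributes $1$, and the expected size is $N_\Gamma(n)$.

By the Lemma, the two expectations are equal. ∎

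**Remarks.**

(a) The saving comes from fixing $g$ first. Mednykh's proof passes from an element of $W(P)$ to the cyclic subgroup it generates, and later restores a generator by choosing an epimorphism. Each passage involves a multiplicity $\varphi(\ell)$. In (2) the generator is given from the start, so no multiplicity arises and steps 2–4 are replaced by the kernel map. The average on the right side does the orbit counting of step 1.

(b) Finite generation was used only to make $S$ finite. The proof therefore covers every group with finitely many subgroups of index $n$, which includes the extension mentioned in the introduction of [5].

(c) The proof is unchanged if $S$ is any finite, conjugation-invariant family of subgroups of index $n$. Such a family has $|E|/n$ conjugacy classes, where $E$ consists of the epimorphisms whose kernels lie in the family.

## 3. A bijective form

This section is not needed for the Theorem. It shows that, after a choice of base points, the Lemma gives the formula with no averaging and no finiteness assumption.

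Let $\Gamma$ be any group and define $S$ and $E$ as before. The Lemma still holds, since its proof used no hypothesis on $\Gamma$.

Let $X$ be the disjoint union of the coset spaces $\Gamma/Q$, with one representative $Q$ from each conjugacy class in $S$. Then $|X|=nN_\Gamma(n)$. The stabilizers of the points of $\Gamma/Q$ are the conjugates of $Q$. Hence the stabilizers of the points of $X$ are exactly the members of $S$, and two points with the same stabilizer lie in the same orbit. For each $P\in S$, choose a point $x_P\in X$ with stabilizer $P$.

**Proposition.** *The rule*

$$
F(\psi)=g\,x_{\ker\psi},\qquad\text{where }\psi(g)=1,
$$

*defines a bijection $F\colon E\to X$. In particular, $|E|=nN_\Gamma(n)$ holds in every group, as an equality of cardinals.*

*Proof.* Put $P=\ker\psi$. The admissible elements $g$ form a single coset $gP$, and $P$ fixes $x_P$, so $F(\psi)$ is well defined. Its stabilizer is $gPg^{-1}=P$.

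Now take any $x\in X$, let $P$ be its stabilizer, and write $x=gx_P$. Comparing stabilizers gives $gPg^{-1}=P$. By the previous paragraph, $F(\psi)=x$ if and only if $\ker\psi=P$ and $\psi(g)=1$. By the Lemma, exactly one $\psi\in E$ satisfies these conditions. ∎

In topological terms, take one connected $n$-fold covering of a connected manifold from each equivalence class. The Proposition matches the epimorphisms counted in (1) with the points of these coverings that lie over a fixed base point.

## References

The references are for credit and comparison. No result from them is used in the proofs.

[1] G. Chelnokov and A. Mednykh, *The enumeration of coverings of closed orientable Euclidean manifolds $G_3$ and $G_5$*, arXiv:1905.13558.

[2] C. Gordon and F. Rodriguez-Villegas, *On the divisibility of $\#\operatorname{Hom}(\Gamma,G)$ by $|G|$*, arXiv:1105.6066.

[3] V. A. Liskovets, *On the enumeration of subgroups of a free group* (Russian), Dokl. Akad. Nauk BSSR **15** (1971), 6–9.

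[4] V. A. Liskovets, *Reductive enumeration under mutually orthogonal group actions*, Acta Appl. Math. **52** (1998), 91–120.

[5] A. Mednykh, *Counting conjugacy classes of subgroups in a finitely generated group*, J. Algebra **320** (2008), 2209–2217; arXiv:math/0403317. Numbering follows the arXiv version.

[6] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.

[7] H. Tamanoi, *Generalized orbifold Euler characteristics of symmetric orbifolds and covering spaces*, Algebr. Geom. Topol. **3** (2003), 791–856; arXiv:math/0309133.
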